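\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\cv}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ten}{\otimes}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Warped Ricci flows over surfaces are Type-I]{Singularities of warped product Ricci flows over closed surfaces are Type-I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc B$ be a closed surface and $\mc F^n$ a closed Einstein manifold of positive scalar curvature. We prove that the Ricci flow starting from any warped product metric on $\mc B\times\mc F^n$ becomes singular at the Type-I rate. The initial metric and the dimension $n\geq2$ are arbitrary. For $n\leq4$, which includes spherically symmetric flows on $\mc B\times\mb S^2$, we determine all singularities: either the base shrinks to a round point, or the whole manifold shrinks to an Einstein product, or every region of high curvature is a bubble sheet. The main tool is a scale-invariant area estimate derived from the Gauss--Bonnet theorem.
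\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims: {\bf (i)} to show that a Ricci flow which is a warped product over a closed surface never forms a Type-II singularity, and {\bf (ii)} to list the singularities that such a flow does form when its fiber has dimension at most four. Neither result restricts the initial metric. The background is the following.

A singularity at time $T$ is Type-I if $(T-t)|\Rm|$ stays bounded. Such singularities are modeled on smooth shrinking solitons~\cite{EMT}. The Type-I property is known for all initial data only in special classes of flows. Two examples are warped products over surfaces with circle fiber~\cite{LS} and K\"ahler--Ricci flows on compact complex surfaces~\cite{CHM,CCHZ}. With a positively curved fiber, Type-I neckpinches over a one-dimensional base were constructed in~\cite{Simon,AK04}. Type-II singularities do occur if the fiber is allowed to close up at a boundary of the base~\cite{GZ}, and also over closed bases of high dimension~\cite{Sto}.

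Isenberg, Knopf, Ma, and \v Se\v sum~\cite{IKMS} studied multiply warped products over closed surfaces. They obtained Type-I singularities under four assumptions on the initial data, which make the pinching fiber small compared with the curvature scale of the base. For general data the curvature of the base can compete with that of the fiber. The Riemannian Schwarzschild metric, a Ricci-flat warped product over $\mb R^2$, shows that one then cannot expect a pinching estimate of Hamilton--Ivey type. We use a global property of surfaces instead: the flow can destroy area on the base only slowly.

\subsection{Summary of the main results}

Throughout, $\mc B$ is a closed connected surface, and $(\mc F^n,\hat g)$ is a closed connected Einstein manifold with $n\geq2$ and $\Rc[\hat g]=(n-1)\hat g$. We let
\[
g(t)=\check g(t)+v(\cdot,t)^2\,\hat g,\qquad 0\leq t<T,
\]
be the maximal Ricci flow on $\mc M=\mc B\times\mc F$ with initial data given by any metric $\check g(0)$ and any smooth positive function $v(\cdot,0)$ on $\mc B$.

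\begin{theorem}\label{Main-1}
The time $T$ is finite, and there is a constant $C$ such that
\[
|\Rm|\leq\frac{C}{T-t}\qquad\text{and}\qquad v^2\geq\frac{T-t}{C}\qquad\text{on }\mc M\times[0,T).
\]
\end{theorem}

\begin{theorem}\label{Main-2}
If $n\leq4$, then exactly one of the following occurs.
\begin{enumerate}
\item[(a)] The base is $\mb S^2$ or $\mb{RP}^2$ and shrinks to a round point, while $\inf v>0$.
\item[(b)] The base is $\mb S^2$ or $\mb{RP}^2$, and $(T-t)^{-1}g(t)$ converges, modulo diffeomorphisms, to the Einstein product of the round base with $\mc F$.
\item[(c)] One has $\min v(\cdot,t)^2/(T-t)\to2(n-1)$ and $|\Rm|\leq Cv^{-2}$. For every sequence $(x_i,t_i)$ with $v(x_i,t_i)\to0$, the flows dilated by $v(x_i,t_i)^{-2}$ at $(x_i,t_i)$ subconverge to the shrinking cylinder $\mb R^2\times\mc F$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\chi(\mc B)\leq0$, then every warped product Ricci flow on $\mc B\times\mb S^2$ ends in a Type-I singularity, and all of its high-curvature regions are modeled on the bubble sheet $\mb R^2\times\mb S^2$.
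\end{corollary}

The new ingredient is Theorem~\ref{thm-area}. When $\inf v=0$, it provides $k>0$ such that, on base balls of radius $\ell\leq\sqrt{T-t}$ centered where $v\leq\ell$,
\[
\int_{B(x,\ell)}v^{-k}\,dA\leq C\ell^{2-k}.
\]
It also gives a companion bound in spacetime. The estimate forces all self-similar limits to be smooth, and it prevents a cylindrical region from disappearing before time $T$. Both consequences fail for the Bryant soliton times a line, whose base has a boundary through which area escapes.

Several of our ideas have antecedents. The area estimate ends with Kaplan's blow-up argument~\cite{Kap}. Gauss--Bonnet arguments for the same system with a flat fiber appear in~\cite{LS,BR}, and local area estimates for Ricci flow on surfaces appear in~\cite{Top}. Theorem~\ref{Main-1} is an analog of the Type-I theorem of Giga and Kohn~\cite{GK} for semilinear heat equations, and Proposition~\ref{prop-Liouville} is a Liouville theorem in the spirit of~\cite{MZ}. Bamler and Lai~\cite{BL} recently found the asymptotics of general ancient cylindrical flows; we do not use their results. We do rely on Bamler's theory of noncollapsed limits~\cite{Bam1,Bam2,Bam3}.

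Two questions are left open. We treat only one fiber. Also, for $n\geq5$ we do not decide whether nonproduct warped shrinkers over surfaces exist; the proof of Theorem~\ref{Main-1} allows for them. Over bases of dimension at least three they do exist~\cite{AK22}.

\subsection{Outline of the paper}

Section~\ref{sec-metrics} fixes notation and records the facts about heat kernels that we need. Section~\ref{sec-shrinkers} concerns warped product shrinkers. Section~\ref{sec-elementary} shows that $v$ is the curvature scale unless the base collapses. Section~\ref{sec-area} proves the area estimate, and Section~\ref{sec-selfsimilar} applies it to self-similar limits. Section~\ref{sec-cylinders} shows that a cylindrical region stays cylindrical at all smaller scales. The main theorems are proved in Section~\ref{sec-proofs}. Appendix~\ref{app} contains the evolution equations.

\section{The metrics under study}\label{sec-metrics}

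\subsection{Notational conventions}

A check marks an operator of the base. We write $K$ and $dA$ for the Gauss curvature and area element of $\check g$, and we put
\begin{gather*}
\mu=n-1,\qquad N=n+2,\qquad w=\log v,\qquad p=\cv w,\qquad u=|\cv v|^2,\\
A=-v^{-1}\check\cv^2v,\qquad L=v^{-2}(1-u).
\end{gather*}
On functions of the base, the Laplacian of $g$ is $\Delta=\check\Delta+n\cv_p$. We set $\Box=\partial_t-\Delta$. Under rescaling, $v$ transforms as a length. Constants $c,C$ may depend on the given flow, but are unchanged by the dilations we perform.

\subsection{Evolution by Ricci flow}

Ricci flow of $g$ is equivalent to the system
\begin{equation}\label{system}
\partial_t\check g=-2(K\check g+nA),\qquad \Box w=-\mu v^{-2}.
\end{equation}
This system depends on $\mc F$ only through $n$. Replacing $\mc F$ by the unit sphere changes the curvature by at most $Cv^{-2}$. \emph{We therefore assume from now on that $\mc F=\mb S^n$.} The sectional curvatures are then $K$ for the base, $A(e,e)$ for a plane spanned by a unit base vector $e$ and a fiber vector, and $L$ for fiber planes.

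\begin{lemma}\label{lem-scale}
If the base is complete, $v>0$, and $|\Rm|\leq r^{-2}$ on $B(x,r)$, then $v(x)\geq r/4$.
\end{lemma}

\begin{proof}
Otherwise $u=1-v^2L\geq15/16$ along the descending gradient line of $v$ from $x$, and $v$ vanishes within distance $r/3$.
\end{proof}

\subsection{Heat kernels}

For $y=(x,t)$ and $s\leq t$, let $\nu_{y;s}$ be the conjugate heat kernel measure based at $y$. Thus $\frac{d}{ds}\int\varphi\,d\nu_{y;s}=\int\Box\varphi\,d\nu_{y;s}$. Let $\mc N_y(\tau)$ be the pointed Nash entropy. We use the following facts from~\cite{Per} and~\cite{Bam1}.
\begin{enumerate}
\item[(H1)] The flow is $\kappa$-noncollapsed at bounded scales. The function $\mc N_y(\tau)$ is nonincreasing in $\tau$ and uniformly bounded.
\item[(H2)] The heat flow does not increase Lipschitz constants. The Wasserstein distance $W^s(y,y')=d_{W_1}^{g(s)}(\nu_{y;s},\nu_{y';s})$ is nondecreasing in $s$.
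\item[(H3)] There is a point $z$, called a \emph{center} of $y$ at time $s$, such that $\int d_s(z,\cdot)^2\,d\nu_{y;s}\leq C(t-s)$.
\item[(H4)] For $t\geq T/2$, every ball of radius $r$ has volume at most $Cr^N$ \cite[Theorem~8.1]{Bam1}.
\item[(H5)] If $|\Rm|\leq r^{-2}$ on $B(x,t,r)\times[t-r^2,t]$, then $\int d_s(x,\cdot)\,d\nu_{x,t;s}\leq Cr$ for $s\in[t-r^2,t]$ \cite[Proposition~9.5]{Bam1}.
\end{enumerate}

\section{Warped product shrinking solitons}\label{sec-shrinkers}

In this section, $S=(\Sigma\times\mb S^n,\check g+v^2\hat g)$ is a warped product over a complete surface without boundary, with $v>0$. We assume that $\Rc+\cv^2f=\frac12g$. By~\cite{CZ}, $f$ grows quadratically, $|\cv f|$ grows at most linearly, and volume grows at most polynomially.

\subsection{Shrinkers that split}

\begin{lemma}\label{lem-split}
The potential $f$ is a function on $\Sigma$. If $S$ carries a nonconstant function $h$ with $\cv^2h=0$, then $\Sigma=\mb R^2$ is flat and $v^2=2\mu$.
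\end{lemma}

\begin{proof}
Suppose $\cv^2h=0$. The mixed components give $h=vY+h_0$, where $h_0$ is a function on $\Sigma$ and $Y$ is a function of mean zero on $\mb S^n$. If $Y\not\equiv0$, the base components give $\check\cv^2v=0$, so the positive function $v$ is constant. The fiber components then give $\hat\cv^2Y=0$, which is absurd. Hence $h=h_0$. Applying this to the difference between $f$ and its $SO(n+1)$-average proves the first claim.

If $h=h_0$ is nonconstant, then $\check\cv^2h=0$ and $\lp\cv h,\cv v\rp=0$. So $S$ is the product of a line with a rotationally symmetric shrinker. The latter is diffeomorphic to $\mb R\times\mb S^n$, because shrinkers have finite fundamental group. By Kotschwar's theorem~\cite{Kot}, it is the round cylinder.
\end{proof}

\subsection{Fibers of low dimension}

The next result is needed only for Theorem~\ref{Main-2}. Rigidity statements of this kind were given in~\cite{Car}, for bounded curvature and all $n$, and in~\cite{IKMS}, for noncompact $\Sigma$ and $n=2$. We include a proof because each of those arguments appears to contain a sign error. In the last step of~\cite{Car}, $\check\cv^2w$ enters the Ricci tensor with a plus sign. In~\cite{IKMS}, $\check\Delta f-2\lp\cv w,\cv f\rp$ is identified with $\Delta f$. Like~\cite{Car}, we use an identity of Pohozaev type.

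\begin{proposition}\label{prop-shrinker}
Suppose that $n\leq4$, that $|\cv v|$ is bounded, and that $|\Rm|$ grows at most exponentially. Then $v^2=2\mu$, and $\Sigma$ is the flat $\mb R^2$, or the round $\mb S^2$ or $\mb{RP}^2$ of curvature $\frac12$.
\end{proposition}

\begin{proof}
All divergences in this proof are taken on $\Sigma$. Put $X=\cv f$ and $q=\lp X,p\rp$. Write $\check\cv^2f=E+a\check g$ with $E$ trace-free, and put $H=\tr A$. The base part of the soliton equation reads
\[
nA=\tfrac n2H\check g-E,\qquad \tfrac n2H=\tfrac12-K-a.
\]
Since $\check\cv p=-A-p\ten p$, the field $\zeta=X-np$ satisfies $\check\cv\zeta=np\ten p+(\frac12-K)\check g$. The standard identity $\Delta f-|\cv f|^2+f=\mathrm{const}$ says that $\check\Delta f=\lp\zeta,X\rp-f+\mathrm{const}$. Differentiating it and using $2\Div E=\cv\check\Delta f+2KX$, we get
\begin{equation}\label{divE}
2\Div E=nqp-\tfrac n2HX-nap+E\zeta.
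\end{equation}
Therefore
\begin{align*}
\Div(2EX)&=2|E|^2+E(X,X)-nE(X,p)+nq^2-\tfrac n2H|X|^2-naq,\\
n\Div(qX-|X|^2p)&=n|X|^2|p|^2+E(X,X)-nE(X,p)-nq^2+\tfrac n2H|X|^2+naq.
\end{align*}
Let $Z=2EX+n(qX-|X|^2p)$ and $P=X\ten p+p\ten X-q\check g$. Then $\lp Z,X\rp=2E(X,X)$ and $|P|^2=2|X|^2|p|^2$. Adding the two lines gives
\begin{equation}\label{Pohozaev}
e^f\Div(e^{-f}Z)=2\big|E-\tfrac n4P\big|^2+n\big(1-\tfrac n4\big)|X|^2|p|^2.
\end{equation}
By Lemma~\ref{lem-scale}, $v^{-1}$ grows at most exponentially. Hence so do $|Z|$ and the area of balls in $\Sigma$, and we may integrate~\eqref{Pohozaev} against $e^{-f}dA$. If $n<4$, we get $|X||p|\equiv0$.

If $n=4$, we get $E=P$. Then $\Div E=2ap-(H+|p|^2)X$ and $E\zeta=|X|^2p-4|p|^2X$. So~\eqref{divE} becomes $2|p|^2X=(4q+|X|^2-8a)p$, and $X$ and $p$ are parallel. It follows that
\[
\Div(ve^{-f}Z)=ve^{-f}\lp p,Z\rp=2ve^{-f}|X|^2|p|^2.
\]
Integration again gives $|X||p|\equiv0$.

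Suppose $v$ is not constant. Then $f$ is constant on an open set, and hence everywhere, by unique continuation for the equation $\Delta f-|\cv f|^2+f=\mathrm{const}$. So $S$ is a compact Einstein warped product over a surface. But these have constant $v$~\cite[Theorem~1.2]{CSW}, a contradiction. Thus $v$ is constant, and $\Sigma$ is a complete two-dimensional shrinker.
\end{proof}

\section{Elementary estimates}\label{sec-elementary}

\subsection{$C^0$ and $C^1$ estimates}

From~\eqref{system} and~\eqref{ev-dv} in the appendix,
\[
\Box v^2=-2\mu-4u,\qquad (\Box+2\cv_p)u=-2|\check\cv^2v|^2+2\mu v^{-2}u(1-u).
\]
As in~\cite{IKMS}, the maximum principle shows that $T<\infty$ and
\begin{equation}\label{basic}
|\cv v|\leq C,\qquad 2\mu(T-t)\leq v_{\max}^2(t)\leq C,\qquad \tfrac{d}{dt}v_{\min}^2\geq-2\mu.
\end{equation}
We also have $\Box v\leq0$ and $\Box v^2\geq-C$. Hence $v(y)\leq\int v\,d\nu_{y;s}\leq v(y)+C\sqrt{t-s}$ for $y=(x,t)$. If $z$ is a center of $y$ at time $s$, it follows that
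\begin{equation}\label{center}
|v(z,s)-v(y)|\leq C\sqrt{t-s}.
\end{equation}

Next, $\partial_t\,dA=-(2K+n\tr A)\,dA$ and $\check\Delta w=-\tr A-|p|^2$. So for any function $\Xi$ on $\mc B\times[0,T)$, integration by parts gives
\begin{equation}\label{area-ev}
\frac{d}{dt}\int_{\mc B}\Xi\,dA=\int_{\mc B}\big(\Box\Xi+n|p|^2\Xi-2K\Xi\big)\,dA.
\end{equation}

\subsection{The curvature scale}

\begin{lemma}\label{lem-dichotomy}
If $\inf v>0$, then the singularity is Type-I and case {\rm(a)} of Theorem~\ref{Main-2} occurs. If $\inf v=0$, then $v^2|\Rm|$ is bounded.
\end{lemma}

\begin{proof}
Consider a nonflat, complete, ancient blow-up limit of bounded curvature along which the rescaled $v$ tends to infinity. By~\eqref{basic}, $p\to0$. By Shi's estimates, $A\to0$ as well. The limit is therefore the product of $\mb R^n$ with a two-dimensional $\kappa$-solution, which is a round $\mb S^2$ or $\mb{RP}^2$~\cite[\S11.3]{Per}.

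If $\inf v>0$, this applies to every such limit. None of them is eternal, so the singularity is Type-I by Hamilton's point selection~\cite[\S16]{Ham}. Dilating at curvature maxima then shows that the base shrinks to a round point.

Now suppose that $v^2|\Rm|$ is unbounded; we show that $\inf v>0$. Choose $(x_i,t_i)$ where $v^2|\Rm|$ attains its maximum $\Lambda_i\to\infty$ over $\mc M\times[0,t_i]$. Rescale so that $|\Rm|(x_i,t_i)=1$, and let $\bar v=\Lambda_i^{-1/2}v$. Then
\[
\bar v(x_i,t_i)=1,\qquad|\Rm|\leq\bar v^{-2},\qquad|\partial_t\bar v^2|\leq C,\qquad\sup|\cv\bar v|\to0.
\]
So a complete limit exists on a backward time interval of definite length. On it $\bar v$ is constant in space, and hence equal to $1$ by~\eqref{system}. Repeating this step gives an ancient limit as in the first paragraph.

Thus $\chi(\mc B)\geq1$, and at time $t_i$ the rescaled base has bounded area and satisfies $v^2\geq\Lambda_i/2$. By~\eqref{basic}, $v^2\geq\Lambda_i/4$ for a further time $\Lambda_i/8\mu$, as long as the flow exists. During this time, \eqref{area-ev} gives
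\[
\tfrac{d}{dt}\mathrm{Area}\leq-4\pi+C\Lambda_i^{-1}\mathrm{Area}.
\]
For large $i$ the flow must therefore end within a bounded time, with $v$ bounded below.
\end{proof}

\emph{In Sections~\ref{sec-area}--\ref{sec-cylinders} we assume that $\inf v=0$.} We then have the scale-invariant bounds
\begin{equation}\label{bounds}
|\cv v|+v^2|\Rm|+|\partial_tv^2|\leq C.
\end{equation}
In particular, $|\Rm|\leq Cv(y)^{-2}$ on the parabolic neighborhood of radius $c\,v(y)$ of any point $y$. So a sequence of dilations has a smooth sublimit, which is again a warped product, wherever $v$ is locally bounded above and below.

\section{The area estimate}\label{sec-area}

\subsection{A weighted Gauss--Bonnet inequality}

\begin{lemma}\label{lem-GB}
There is a constant $C_1$ such that, at every time and for every Lipschitz function $\Xi\geq0$ on $\mc B$,
\[
\int K\Xi\,dA\leq C_1\int v^{-1}|\cv\Xi|\,dA+4\pi\sup_{\mc U}\Xi.
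\]
Here $\mc U$ is a unit ball of the metric $\tilde g=v^{-2}\check g$, centered at a maximum point of $v$.
\end{lemma}

\begin{proof}
The curvature of $\tilde g$ satisfies $\tilde K\,d\tilde A=(K+\check\Delta w)\,dA$, so it is bounded by~\eqref{bounds}. Noncollapsing of $\mc M$ at scale $cv$ bounds the area of unit $\tilde g$-balls from below. Hence the injectivity radius of $\tilde g$ is bounded below. In particular, closed curves with geodesic curvature at most $1$ in absolute value have length at least some $\ell_0>0$. Choose a smooth function $\theta\geq0$ supported in $\mc U$, with $\int\theta\,d\tilde A=4\pi$ and $\theta\leq C$.

Fix $\Lambda\geq\sup|\tilde K-\theta|+1+2\pi/\ell_0$. We claim that every set $\Omega$ of finite perimeter satisfies
\begin{equation}\label{iso}
\Lambda\,\mathrm{Per}_{\tilde g}(\Omega)-\int_\Omega(\tilde K-\theta)\,d\tilde A\geq0.
\end{equation}
It suffices to check this for a minimizer of the left side. It holds for $\Omega=\emptyset$, and it holds for $\Omega=\mc B$ because $\chi(\mc B)\leq2$. Any other minimizer is bounded by finitely many disjoint smooth closed curves, whose geodesic curvature has absolute value $|\tilde K-\theta|/\Lambda\leq1$. There are at most $\mathrm{Per}(\Omega)/\ell_0$ of these curves, and $\chi(\Omega)$ is at most their number. The Gauss--Bonnet theorem gives $\int_\Omega\tilde K\,d\tilde A\leq(2\pi/\ell_0+1)\mathrm{Per}(\Omega)$, which proves~\eqref{iso}.

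Apply~\eqref{iso} to the superlevel sets of $\Xi$. The coarea formula gives
\[
\int(K+\check\Delta w)\,\Xi\,dA\leq\Lambda\int v^{-1}|\cv\Xi|\,dA+4\pi\sup_{\mc U}\Xi.
\]
Finally, $-\int\Xi\,\check\Delta w\,dA=\int\lp p,\cv\Xi\rp\,dA\leq C\int v^{-1}|\cv\Xi|\,dA$.
\end{proof}

\subsection{A scale-invariant integral bound}

\begin{theorem}\label{thm-area}
There is $k>0$ with the following property. Suppose that $t_0\geq T/2$, that $0<\ell\leq\sqrt{T-t_0}$, and that $v(x_0,t_0)\leq\Lambda\ell$. Let $\varrho$ be the solution of $\Box\varrho=0$ which at time $t_0$ equals the distance from $x_0$ in the base. Then
\[
\sup_{t_0\leq t\leq t_0+\ell^2/2}\int_{\mc B}v^{-k}e^{-\varrho/\ell}\,dA+\int_{t_0}^{t_0+\ell^2/2}\!\!\int_{\mc B}v^{-k-2}e^{-\varrho/\ell}\,dA\,dt\leq C(\Lambda)\,\ell^{2-k}.
\]
\end{theorem}

\begin{proof}
Rescale so that $\ell=1$, and work on the interval $[t_0,t_0+\frac34]$. We have $\varrho\geq0$ and $|\cv\varrho|\leq1$. Choose $k\leq\frac12$ with $C_1^2k\leq\frac14$. Put $\Xi=v^{-k}e^{-\varrho}$ and
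\[
I=\int\Xi\,dA,\qquad J=\int v^{-2}\,\Xi\,dA,\qquad V=\int v^ne^{-\varrho}\,dA.
\]

Up to a constant factor, $V$ is the integral of $e^{-\varrho}$ over $\mc M$. At time $t_0$, the preimage of the base ball of radius $r$ about $x_0$ lies in a ball of $\mc M$ of radius $r+\pi\Lambda$. So $V(t_0)\leq C$ by (H4). Since $\Box e^{-\varrho}\leq0$ and the scalar curvature is bounded below, $V\leq C$ on the whole interval.

By~\eqref{system}, $\Box\Xi=(k\mu v^{-2}-|\cv\log\Xi|^2)\,\Xi$, and $|\cv\log\Xi|\leq k|p|+1$. By~\eqref{basic}, $\Xi\leq Cv_{\max}^{-k}\leq C$ on $\mc U$. Thus~\eqref{area-ev} and Lemma~\ref{lem-GB} give
\[
I'\geq\int\Big\{k\mu v^{-2}+n|p|^2-(k|p|+1)^2-2C_1v^{-1}(k|p|+1)\Big\}\,\Xi\,dA-C.
\]
We estimate the negative terms by
\begin{gather*}
(k|p|+1)^2\leq|p|^2+2,\qquad 2C_1kv^{-1}|p|\leq|p|^2+\tfrac k4v^{-2},\\
2C_1v^{-1}\leq\tfrac k4v^{-2}+4C_1^2/k.
\end{gather*}
Because $n\geq2$ and $\mu\geq1$, we obtain $I'\geq\frac k2J-CI-C$.

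With $\alpha=2/(n+k)$, H\"older's inequality gives $J\geq I^{1+\alpha}V^{-\alpha}\geq cI^{1+\alpha}$. Hence
\[
I'\geq\tfrac k4J-C\geq cI^{1+\alpha}-C.
\]
A function satisfying this inequality becomes infinite within time $\frac14$ once it exceeds a fixed constant. But $I$ is finite on $[t_0,t_0+\frac34]$. So $I\leq C$ on $[t_0,t_0+\frac12]$. Integrating $I'\geq\frac k4J-C$ over this interval bounds $\int J\,dt$.
\end{proof}

\section{Self-similar limits}\label{sec-selfsimilar}

Define the \emph{size} of $y=(x,t)$ by
\[
\sigma(y)=\max\{v(y),\sqrt{T-t}\}.
\]
\emph{Dilation at scale $s$} means multiplying the metric by $s^{-2}$ and using the time variable $(t-T)/s^2$. We call a sequence $y_i$ \emph{self-similar at scales} $s_i\to0$ if $\sigma(y_i)=o(s_i)$ and there is a number $\mc W$ such that $\mc N_{y_i}(\tau s_i^2)\to\mc W$ for every $\tau>0$.

\begin{lemma}\label{lem-scales}
Suppose $r_i\leq1$ and $\sigma(y_i)=o(r_i)$. After passing to a subsequence, there are $\eta_i\to0$ such that $y_i$ is self-similar at any scales $s_i$ with $s_i\geq\eta_ir_i$ and $s_i=o(r_i)$.
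\end{lemma}

\begin{proof}
By (H1), we may assume that $\mc N_{y_i}(\tau r_i^2)$ converges for each small rational $\tau$. The limit is monotone and bounded, so it tends to some $\mc W$ as $\tau\to0$. Let $\eta_i\to0$ so slowly that $\sigma(y_i)=o(\eta_ir_i)$ and $\mc N_{y_i}(\eta_i^3r_i^2)\to\mc W$. Now use monotonicity.
\end{proof}

We use the following result of Bamler; see~\cite[Theorems~2.4, 2.5, 2.10, 2.11, 2.18]{Bam3} and~\cite[\S9]{Bam2}. If $y_i$ is self-similar at scales $s_i$, then a subsequence of the dilated flows $\mb F$-converges to a metric soliton on $(-\infty,0)$. Its time slices are rescalings of a single metric measure space, and each is the completion of its regular part. On the regular part, the metrics and conjugate heat kernels converge smoothly. The limit kernel $(4\pi|t|)^{-N/2}e^{-f}$ has unit mass and satisfies
\begin{equation}\label{soliton}
\Rc+\cv^2f=\frac{g}{2|t|},\qquad|t|\big(R+|\cv f|^2\big)=f-\mc W.
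\end{equation}
A point is regular if it is a limit of points at which the approximating flows have uniformly bounded curvature on parabolic neighborhoods of a fixed size.

\begin{proposition}\label{prop-limit}
Such a limit has no singular points. Its slice at time $-1$ is a complete warped product shrinker as in Section~\ref{sec-shrinkers}, with $|\cv v|$ bounded and $|\Rm|$ growing at most exponentially.
\end{proposition}

\begin{proof}
Work in the dilated flows, and let $z_i$ be a center of $y_i$ at time $-2$. By~\eqref{center}, $v(z_i,-2)\leq C$. Apply Theorem~\ref{thm-area} at $(z_i,-2)$ with $\ell=1$. It yields times $t_i^*\in[-2,-\frac32]$ at which $\int v^{-k-2}e^{-\varrho}\,dA\leq C$.

Around any point $x$ with $v(x)\leq1$ there is a base ball of radius $cv(x)$ and area at least $cv(x)^2$ on which $v$ and $e^{-\varrho}$ vary by bounded factors. Hence $v^{-k}\leq Ce^{\varrho}$ everywhere at time $t_i^*$. Let $z_i^*$ be a center of $y_i$ at that time. The integral $\int\varrho\,d\nu_{y_i;t}$ is independent of $t$, so $\varrho(z_i^*,t_i^*)\leq C$ by (H3). Therefore
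\[
v\geq c\,e^{-d(z_i^*,\cdot)/k}\qquad\text{at time }t_i^*.
\]

We may assume $t_i^*\to t^*$. By~\eqref{bounds}, the limit slice at time $t^*$ is regular and complete, and its curvature grows at most exponentially. By self-similarity, the same holds for every slice. At time $-1$, the functions $v$ are locally bounded above by~\eqref{center} and locally bounded below by Lemma~\ref{lem-scale}. So the bases and warping functions subconverge.
\end{proof}

\section{Cylindrical regions}\label{sec-cylinders}

We measure the deviation from a cylinder by the scale-invariant quantity
\[
\omega=|\cv v|^2+v|\check\cv^2v|+v^2|K|.
\]

\subsection{A Liouville theorem}

\begin{proposition}\label{prop-Liouville}
There is $\ve_0(n)>0$ such that every complete ancient solution of~\eqref{system} with $v>0$ and $\omega\leq\ve_0$ has $\omega\equiv0$.
\end{proposition}

\begin{proof}
Put $\sA=v^2A$, $\sK=v^2K$, and $\sS=\frac12dv\ten dv-\sA$. Taking suprema over spacetime, define
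\[
\beta=\sup(|\sA|+u),\qquad\gamma_\pm=\sup\,(\pm\sK)_+,\qquad m=\sup\,(\lambda_{\max}\sS)_+.
\]
Then $m\leq\beta\leq\ve_0$, and the eigenvalues of $\sA$ lie in $[-m,\beta]$.

\emph{Step 1: $u\leq2m$.} Along a unit speed geodesic of the base, $2vv''+(v')^2\leq2m$. So $v\cdot\big((v')^2-2m\big)$ is nondecreasing wherever $v'<0$. If $v'<-\sqrt{2m}$ at some point, then $v'$ stays below a negative constant from there on, and $v$ reaches zero. This is impossible.

\emph{Step 2: $m,\gamma_\pm\leq C\beta^2$.} We apply the maximum principle with the operator $\mc L$ of Appendix~\ref{app}. If a supremum is not attained, dilate so that $v=1$ along a maximizing sequence, pull back by the exponential map, and take a limit on a backward parabolic neighborhood. The limit obeys the same bounds and attains the supremum.

At a positive maximum of $\sK$, equation~\eqref{ev-K} gives $0\leq2\gamma_+^2-2\mu\gamma_++C\beta^2$. At a negative minimum it gives $0\geq2\mu\gamma_--C\beta m$. For small $\ve_0$ we conclude that
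\begin{equation}\label{gamma}
\gamma_+\leq C\beta^2,\qquad\gamma_-\leq C\beta m.
\end{equation}

Suppose $m>0$. At a point where $m$ is attained, let $e$ be a unit vector with $\sS e=me$, and put $\vartheta=dv(e)$. Then $\sA e=-me+\frac12\vartheta\cv v$. Substituting this into~\eqref{ev-S} gives
\begin{align*}
0\leq(\mc L\sS)(e,e)={}&-3m^2-\big(\mu+O(\ve_0)\big)\vartheta^2-2(\mu-1)um\\
&-2\sK\big(\sA(e^\perp,e^\perp)+dv(e^\perp)^2\big).
\end{align*}
The last bracket lies in $[-m,\beta]$. Hence $3m^2\leq2\gamma_-\beta+2\gamma_+m\leq C\beta^2m$ by~\eqref{gamma}. This proves Step~2.

\emph{Step 3: $\beta=0$.} If no $\ve_0$ works, then by Step~2 there are solutions with $0<\beta_j\to0$. By Steps~1 and~2, they satisfy $|\cv v|\leq C\beta_j$. Choose a point where $|\sA|\geq\beta_j/2$. Normalize so that $v=1$ and $t=0$ there, and pull back by the exponential map. The bases converge to the static plane, and $v$ converges to $\bar v=\sqrt{1-2\mu t}$.

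By~\eqref{ev-dv} and interior estimates, $dv/\beta_j$ subconverges smoothly to a bounded one-form $\psi$ on $\mb R^2\times(-\infty,0]$. It satisfies
\[
\partial_t\psi=\check\Delta\psi+\mu\bar v^{-2}\psi,\qquad\bar v|\check\cv\psi|\leq1,\qquad|\check\cv\psi|(0,0)\geq\tfrac12.
\]
Thus $\bar v\check\cv\psi$ is a bounded ancient solution of the heat equation, and so it is constant. The constant is nonzero, which contradicts the boundedness of $\psi$.
\end{proof}

\subsection{Cylinders last until the singular time}

The next lemma is the second place where the area estimate enters.

\begin{lemma}\label{lem-forward}
Consider dilations at scales tending to zero, a time $s<0$, and points $z_i$. Suppose that at time $s$ the bases, pointed at $z_i$, converge to a complete flat surface, and that $v^2$ converges to a positive constant $2\mu(t_e-s)$. Call a sequence $y_i=(x_i,t_i)$ with $s\leq t_i<0$ \emph{anchored} if $\int d_s(z_i,\cdot)\,d\nu_{y_i;s}$ is bounded.

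Then $t_e\geq0$. Moreover, every anchored sequence with $t_i\to t'$ satisfies $v(y_i)^2\to2\mu(t_e-t')$, and $\omega(y_i)\to0$ if $t'<t_e$.
\end{lemma}

\begin{proof}
The integral in the definition is the value at $y_i$ of a $1$-Lipschitz solution of the heat equation. So points at bounded distance from an anchored sequence are anchored. By (H3), so are its centers at times in $[s,t_i]$. By (H5), worldlines along which $v$ is bounded below remain anchored.

Suppose the two limits hold for all anchored sequences at some time $s'<\min\{t_e,0\}$. This is true for $s'=s$. By~\eqref{center}, there is a uniform $c>0$ such that every anchored sequence with $s'\leq t_i\leq s'+c(t_e-s')$ has $v^2\geq\mu(t_e-s')$ for large $i$. The flows pointed at such a sequence therefore subconverge to a complete solution of bounded curvature. At time $s'$, this solution has a flat base and constant $v$. By uniqueness~\cite{ChZ}, its base stays flat and static, and $v^2=2\mu(t_e-t)$. Iterating, we obtain both limits for every anchored sequence with $t'<t_e$.

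Suppose that $t_e<0$. Apply Theorem~\ref{thm-area} at $(z_i,t)$, with $\ell=\sqrt{-t_e}$ and $t$ slightly less than $t_e$. In the limit, we find that
\[
\big(2\mu(t_e-t)\big)^{-k/2}\,\mathrm{Area}\,B(z_\infty,\ell)\leq C\ell^{2-k}.
\]
The area is positive and independent of $t$, so this fails as $t\nearrow t_e$. Hence $t_e\geq0$.

Only the case $t'=t_e=0$ remains. There~\eqref{center} gives $\limsup v(y_i)\leq C\sqrt{-s'}$ for every $s'\in(s,0)$, so $v(y_i)\to0$.
\end{proof}

\subsection{Descent to smaller scales}

For $y=(x,t)$ and $y'=(x',t')$, let $D(y,y')$ be the least $r$ such that
\[
r^2\geq T-\min\{t,t'\}\qquad\text{and}\qquad W^{T-r^2}(y,y')\leq r.
\]
We use $D$ only where it is small. By (H2), $D$ satisfies the triangle inequality. By~\eqref{center} and (H3), there is a constant $C_2\geq1$ such that
\begin{equation}\label{size}
\max\{D(y,y'),\sigma(y)\}\leq r\qquad\Longrightarrow\qquad\sigma(y')\leq C_2r.
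\end{equation}
Call $y=(x,t)$ \emph{$\ve$-good} if $\omega(y)\leq\ve$ and $v(y)^2\geq\mu(T-t)$. Otherwise call it \emph{$\ve$-bad}.

\begin{proposition}\label{prop-neck}
Suppose that $y_i$ is self-similar at scales $s_i$, with limit $\mb R^2\times\mb S^n$. Then for each $\ve\in(0,\ve_0]$, the point $y_i$ is $\ve$-good for all large $i$.
\end{proposition}

\begin{proof}
Suppose instead that, along a subsequence, every $y_i$ is bad. We use a point selection like Perelman's, but directed toward larger scales.

Fix $\Lambda\geq2$ and put $y^0=y_i$. Given a bad point $y^l$, choose if possible a bad point $y^{l+1}$ with
\[
D(y^l,y^{l+1})\leq\Lambda\sigma(y^l)\qquad\text{and}\qquad\sigma(y^{l+1})\geq2\sigma(y^l).
\]
Summing a geometric series gives $D(y_i,y^l)\leq\Lambda\sigma(y^l)$. By~\eqref{size}, $\sigma(y^{l+1})\leq C_2\Lambda\sigma(y^l)$.

Suppose that for infinitely many $i$ the chain reaches size $s_i/(C_2\Lambda^2)$. Its first point of at least that size has size at most $s_i/\Lambda$, so it satisfies $D(y_i,\cdot)\leq s_i$. Dilate at scale $s_i$, and apply Lemma~\ref{lem-forward} with $s=-1$, $t_e=0$, and $z_i$ a center of $y_i$. The points just found are anchored. Their sizes are bounded below, so $t'<0$. Hence they are eventually good, which is a contradiction.

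So for large $i$ the chain stops below that size. Letting $\Lambda=\Lambda_i\to\infty$ slowly, we obtain bad points $\hat y_i$ of size $\sigma_i\to0$ such that
\begin{equation}\label{select}
D(\hat y_i,y)\leq\Lambda_i\sigma_i\ \text{ and }\ \sigma(y)\geq2\sigma_i\qquad\Longrightarrow\qquad y\text{ is good.}
\end{equation}
Dilate at scale $\sigma_i$, and let $z_i$ be a center of $\hat y_i$ at time $-4$. Then $v(z_i,-4)\leq C$ by~\eqref{center}. All points with $t\leq-4$ have size at least $2$. Those at bounded $D$-distance from $\hat y_i$ are thus eventually good, and satisfy $v^2\geq4\mu$. By (H2), \eqref{bounds}, and repeated use of (H5), they include every backward parabolic neighborhood of $(z_i,-4)$ of fixed radius. So the flows subconverge on $(-\infty,-4]$ to a complete ancient solution with $\omega\leq\ve_0$. By Proposition~\ref{prop-Liouville}, its base is flat and $v$ is constant in space.

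Now apply Lemma~\ref{lem-forward} with $s=-4$. The sequence $\hat y_i$ is anchored, and we may assume that its times tend to some $t'\in[-1,0]$. We get $t_e\geq0$ and $v(\hat y_i)^2\to2\mu(t_e-t')$. Since $\hat y_i$ has size $1$, we must have $t'<t_e$. Then $\omega(\hat y_i)\to0$ and $2\mu(t_e-t')>\mu|t'|$. So $\hat y_i$ is good for large $i$, which is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{Main-1}]
By Lemma~\ref{lem-dichotomy}, we may assume that $\inf v=0$, and it suffices to bound $v^2/(T-t)$ from below. Suppose that there are points $y_i=(x_i,t_i)$ with
\begin{equation}\label{typeII}
v(y_i)^2=o(T-t_i).
\end{equation}
Then $t_i\to T$ and $\sigma(y_i)=\sqrt{T-t_i}$ for large $i$. We will find scales at which $y_i$ is self-similar with a cylindrical limit. We pass to subsequences freely.

\emph{Step 1: a reference sequence.} Since $\mc M$ is compact, we may assume that $\nu_{y_i;t}$ converges weakly for each rational $t<T$. Then $D(y_i,y_j)\to0$ as $i,j\to\infty$. Apply Lemma~\ref{lem-scales} with $r_i=1$. Choose $j(i)\geq i$ with $\eta_{j(i)}\leq\sqrt{T-t_i}$, and put $y_i'=y_{j(i)}$. Then $y_i'$ is self-similar at the scales
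\[
r_i=D(y_i,y_i')\geq\sqrt{T-t_i}.
\]
Dilate at these scales, so that now $t_i\in[-1,0)$. By Proposition~\ref{prop-limit}, the flows converge smoothly on $(-\infty,0)$ to a complete soliton flow $S$, with potential $f$.

\emph{Step 2: the heat kernels of $y_i$ do not escape.} Put $\varphi=|t|(f-\mc W)$ on $S$. From~\eqref{soliton}, the conjugate heat equation, and $R\geq0$, we get
\[
\Box\varphi=-N/2,\qquad|\cv\varphi|^2\leq\varphi.
\]
The function $\varphi$ is proper over compact time intervals. Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\Box\chi(\varphi/\Lambda)|\leq C/\Lambda$. Transplant $\chi(\varphi/\Lambda)$ to the approximating flows. For $-1\leq t\leq t_i$ with $t$ bounded away from $0$, this gives
\[
\int\chi(\varphi/\Lambda)\,d\nu_{y_i;t}\geq\int\chi(\varphi/\Lambda)\,d\nu_{y_i;-1}-C/\Lambda-o(1).
\]
Because $W^{-1}(y_i,y_i')\leq1$, the right side is close to $1$ when $\Lambda$ and then $i$ are large.

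If $t_i\not\to0$, we may take $t=t_i$. We find that $y_i$ stays in a compact part of $S$. Then $v(y_i)\geq c$ by Lemma~\ref{lem-scale}, contrary to~\eqref{typeII}. So $t_i\to0$. The same inequality shows that, for each fixed $\delta\in(0,\frac12)$, centers of $y_i$ at time $-\delta^2$ subconverge to a point $z(\delta)$ of $S$.

\emph{Step 3: splitting.} Since $D(y_i,y_i')=1$ and $t_i\to0$, we have $W^{-1/4}(y_i,y_i')>\frac12$. By (H2), the same bound holds at time $-\delta^2$. So $z(\delta)$ lies at distance at least $\frac12-C\delta$ from the centers of the limit kernel on $S$. The slice of $S$ at time $-\delta^2$, rescaled by $\delta^{-2}$, is isometric to the slice $S_{-1}$ at time $-1$. Regarded as points of $S_{-1}$, the $z(\delta)$ therefore diverge as $\delta\to0$.

By Step~2, $\sigma(y_i)=o(r_i)$. By Lemma~\ref{lem-scales}, $y_i$ is self-similar at scales $s_i=\delta_ir_i$ whenever $\delta_i\to0$ slowly enough. Let $S'$ be the slice at time $-1$ of the corresponding limit. By Proposition~\ref{prop-limit}, it is a complete warped product shrinker. If $\delta_i\to0$ slowly enough, $S'$ is also the smooth limit of $(S_{-1},z_i)$, where $z_i=z(\delta_i)$.

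We have $f(z_i)\to\infty$, while $R(z_i)$ stays bounded. So $|\cv f|(z_i)\to\infty$ by~\eqref{soliton}. The functions
\[
h_i=\frac{f-f(z_i)}{|\cv f|(z_i)}\qquad\text{satisfy}\qquad\cv^2h_i=\frac{\frac12g-\Rc}{|\cv f|(z_i)}.
\]
They subconverge to a nonconstant function on $S'$ with vanishing Hessian. By Lemma~\ref{lem-split}, $S'=\mb R^2\times\mb S^n$.

Proposition~\ref{prop-neck} now shows that $y_i$ is $\ve_0$-good for large $i$. In the original flow this gives $v(y_i)^2\geq\mu(T-t_i)$, contradicting~\eqref{typeII}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main-2}]
If $\inf v>0$, then (a) holds by Lemma~\ref{lem-dichotomy}. Assume that $\inf v=0$. Given any $s_i\to0$, Lemma~\ref{lem-scales} provides a sequence that is self-similar at these scales, as in Step~1 above. By Propositions~\ref{prop-limit} and~\ref{prop-shrinker}, every resulting limit has $v^2=2\mu$ at time $-1$, and its base is either $\mb R^2$ or round of curvature $\frac12$.

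Consider the continuous function $\mathrm{diam}(\mc B,\check g(t))/\sqrt{T-t}$. As $t\nearrow T$, its only possible limit points are $\infty$ and the diameter of that round metric on $\mc B$. So it converges to one of them. If the limit is finite, then (b) holds.

Otherwise every self-similar limit is $\mb R^2\times\mb S^n$. Let $y_i$ be any sequence with $v(y_i)\to0$. Then $\sigma(y_i)\to0$, so Lemma~\ref{lem-scales} and Proposition~\ref{prop-neck} give $\omega(y_i)\to0$. In other words, $\omega\to0$ uniformly as $v\to0$. The flows dilated by $v(y_i)^{-2}$ therefore subconverge to an ancient solution with a static flat base and spatially constant $v$. This solution is noncollapsed at all scales, and $v\to\infty$ as $t\to-\infty$. So its base is $\mb R^2$.

Finally, $v_{\min}^2+2\mu t$ is monotone by~\eqref{basic}, so $v_{\min}\to0$ as $t\nearrow T$. At minimum points of $v$ we have $\partial_tv^2=2v\check\Delta v-2\mu\to-2\mu$. Hence $v_{\min}^2/(T-t)\to2\mu$, and (c) holds.
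\end{proof}

\appendix

\section{Evolution of the Hessian and the base curvature}\label{app}

On tensors of the base, let $\Box=D_t-\check\Delta-n\check\cv_p$, where $D_t$ is the time derivative in an Uhlenbeck frame. Write $\alpha\odot\beta=\alpha\ten\beta+\beta\ten\alpha$ and $A^*=(\tr A)\check g-A$. The symbol $\perp$ denotes rotation by a right angle; the choice of direction does not matter below.

On $\mc M$, the heat operator commutes with $d$. The rough Laplacian of $\mc M$ sends a one-form $\alpha$ of the base to $(\check\Delta+n\check\cv_p)\alpha-n\alpha(p)p$. Differentiating $\Box v=-(\mu+u)/v$ therefore gives
\begin{equation}\label{ev-dv}
(\Box+2\check\cv_p)\,dv=\mu(1-u)v^{-2}\,dv.
\end{equation}

The curvature operator is diagonal in a frame that diagonalizes $A$. So the reaction term in the evolution of a sectional curvature $K_{ij}$ is $2K_{ij}^2+2\sum_lK_{il}K_{jl}$. In addition, differentiation in a unit fiber direction $e_\alpha$ rotates the plane spanned by $p$ and $e_\alpha$ at rate $|p|$. This contributes the terms quadratic in $p$ in the equations
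\begin{align*}
\Box K&=2K^2+2n\det A+2n\big(A^*(p,p)-K|p|^2\big),\\
\Box A&=2A^2+2KA^*+2\mu LA+\mu\big(2L\,p\ten p-Ap\odot p\big)\\
&\qquad+2K\,p^\perp\ten p^\perp-Ap^\perp\odot p^\perp.
\end{align*}

Let $\mc L=v^2(\Box+4\check\cv_p)$ and $\xi=(\cv v)^\perp$. Since $\Box v^2=-2\mu-4u$, any tensor $\Phi$ satisfies $\mc L(v^2\Phi)=v^4\Box\Phi+(4u-2\mu)v^2\Phi$. For $\sK=v^2K$ and $\sA=v^2A$ we obtain
\begin{equation}\label{ev-K}
\mc L\sK=2\sK^2-\big(2\mu+(2n-4)u\big)\sK+2n\det\sA+2n\sA^*(\cv v,\cv v)
\end{equation}
and
\begin{align*}
\mc L\sA={}&2\sA^2+2\sK(\sA^*+\xi\ten\xi)+(4-2\mu)u\sA\\
&+2\mu(1-u)\,dv\ten dv-\mu\,\sA\cv v\odot dv-\sA\xi\odot\xi.
\end{align*}
By~\eqref{ev-dv},
\[
\mc L(dv\ten dv)=-2\sA^2+2\mu(1-u)\,dv\ten dv-2\,\sA\cv v\odot dv.
\]
Hence $\sS=\frac12dv\ten dv-\sA$ satisfies
\begin{equation}\label{ev-S}
\begin{split}
\mc L\sS={}&-3\sA^2-\mu(1-u)\,dv\ten dv+(\mu-1)\,\sA\cv v\odot dv\\
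&+(2\mu-4)u\sA+\sA\xi\odot\xi-2\sK(\sA^*+\xi\ten\xi).
\end{split}
\end{equation}

\begin{thebibliography}{CCHZ}

\bibitem[AK04]{AK04} S.~Angenent and D.~Knopf, \emph{An example of neckpinching for Ricci flow on $S^{n+1}$}, Math. Res. Lett. 11 (2004).

\bibitem[AK22]{AK22} S.~Angenent and D.~Knopf, \emph{Ricci solitons, conical singularities, and nonuniqueness}, Geom. Funct. Anal. 32 (2022).

\bibitem[Ba1]{Bam1} R.~Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Ba2]{Bam2} R.~Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023).

\bibitem[Ba3]{Bam3} R.~Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[BL]{BL} R.~Bamler and Y.~Lai, \emph{Cylindrical Ricci flows and the PDE--ODI principle}, arXiv:2611.29246.

\bibitem[BR]{BR} R.~Buzano and M.~Rupflin, \emph{Smooth long-time existence of Harmonic Ricci Flow on surfaces}, arXiv:1510.03643.

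\bibitem[CZ]{CZ} H.-D.~Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

\bibitem[Ca]{Car} T.~Carson, \emph{A Pohozaev identity on warped product solitons}, arXiv:1602.01055.

\bibitem[CSW]{CSW} J.~Case, Y.-J.~Shu, and G.~Wei, \emph{Rigidity of quasi-Einstein metrics}, Differential Geom. Appl. 29 (2011).

\bibitem[ChZ]{ChZ} B.-L.~Chen and X.-P.~Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

\bibitem[CCHZ]{CCHZ} C.~Cifarelli, R.~Conlon, M.~Hallgren, and J.~Zhang, \emph{Finite time singularities of the Ricci flow on compact K\"ahler surfaces are of Type I}, arXiv:2609.16733.

\bibitem[CHM]{CHM} R.~Conlon, M.~Hallgren, and Z.~Ma, \emph{Non-collapsed finite time singularities of the Ricci flow on compact K\"ahler surfaces are of Type I}, arXiv:2502.19804.

\bibitem[EMT]{EMT} J.~Enders, R.~M\"uller, and P.~Topping, \emph{On type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011).

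\bibitem[GK]{GK} Y.~Giga and R.~Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. 36 (1987).

\bibitem[GZ]{GZ} H.-L.~Gu and X.-P.~Zhu, \emph{The existence of type II singularities for the Ricci flow on $S^{n+1}$}, Comm. Anal. Geom. 16 (2008).

\bibitem[Ha]{Ham} R.~Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II (1995).

\bibitem[IKM\v S]{IKMS} J.~Isenberg, D.~Knopf, Z.~Ma, and N.~\v Se\v sum, \emph{Local singularities of compact multiply warped Ricci flow solutions}, arXiv:2502.08500.

\bibitem[Ka]{Kap} S.~Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963).

\bibitem[Ko]{Kot} B.~Kotschwar, \emph{On rotationally invariant shrinking Ricci solitons}, Pacific J. Math. 236 (2008).

\bibitem[LS]{LS} J.~Lott and N.~\v Se\v sum, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014).

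\bibitem[MZ]{MZ} F.~Merle and H.~Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998).

\bibitem[Pe]{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Si]{Simon} M.~Simon, \emph{A class of Riemannian manifolds that pinch when evolved by Ricci flow}, Manuscripta Math. 101 (2000).

\bibitem[St]{Sto} M.~Stolarski, \emph{Curvature blow-up in doubly-warped product metrics evolving by Ricci flow}, arXiv:1905.00087.

\bibitem[To]{Top} P.~Topping, \emph{Uniqueness of instantaneously complete Ricci flows}, Geom. Topol. 19 (2015).

\end{thebibliography}

\end{document}
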